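\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Binary dihedral holonomy]{Compact Ricci-flat manifolds with holonomy $Q_{12}\cdot\mathrm{Sp}(n)$ and $Q_{16}\cdot\mathrm{Sp}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{holonomy group, Ricci-flat manifold, hyperk\"ahler manifold, free action, generalized Kummer variety}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\KK}{\mathrm{K3}}
\newcommand{\Pic}{\operatorname{Pic}}
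\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\begin{abstract}
We construct compact Riemannian manifolds with holonomy $Q_{12}\cdot\Sp(n)$ and $Q_{16}\cdot\Sp(n)$ in every dimension in which they can exist. We also determine the holonomy groups of all non-K\"ahler manifolds covered by a hyperk\"ahler manifold of known deformation type.
\end{abstract}

\maketitle

\section{Introduction}

Berger's list describes the identity component of the holonomy group of a locally irreducible, not locally symmetric Riemannian manifold. The full holonomy group may be disconnected. For compact Ricci-flat manifolds, the candidates were listed by McInnes \cite{McI91}. Compact examples with holonomy $\mathrm{SU}(m)\rtimes\Z/2$ can be found in \cite{MS00}.

Most of the candidates have identity component $\Sp(n)$. They are the groups
\[
\widetilde\Gamma\cdot\Sp(n)\subset\Sp(1)\cdot\Sp(n)\subset\SO(4n),
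\]
where $\widetilde\Gamma\subset\Sp(1)$ is the inverse image of a finite group $\Gamma\subset\SO(3)$. If $\Gamma$ is the dihedral group $D_r$ of order $2r$, with $r\ge2$, then $\widetilde\Gamma$ is the binary dihedral group $Q_{4r}$. The list leaves an existence problem.

\begin{prob}[cf.\ \cite{McI91}]\label{prob}
For which $\Gamma$ and $n$ is $\widetilde\Gamma\cdot\Sp(n)$ the holonomy group of a compact Riemannian manifold of dimension $4n$?
\end{prob}

The following cases occur.
\begin{itemize}
\item[(\ref{prob}.1)] The trivial group, for every $n$, by Beauville \cite{Bea83}.
\item[(\ref{prob}.2)] The groups $\Z/2$ and $D_2$ for $n=1$. The examples are Enriques surfaces and Hitchin's quotients of them \cite{Hit74}. Their Hilbert scheme analogues realize the same two groups for all odd $n$.
\item[(\ref{prob}.3)] The groups $\Z/3$ and $\Z/4$, for infinitely many $n$, by Oguiso and Schr\"oer \cite{OS11} and by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS11}.
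\end{itemize}
The metric is K\"ahler exactly when $\Gamma$ is cyclic, and that case belongs to the theory of Enriques manifolds. We treat the non-K\"ahler case. To our knowledge, no compact example with a non-cyclic group other than $D_2$ has been published.

\begin{eg}\label{eg}
Let $r\in\{2,3,4\}$ and $\zeta=e^{2\pi i/r}$. Let $n\ge3$ be odd, and suppose that $r$ divides $m:=n+1$. Put $E:=\C/\Z[i]$ and
\[
(F,a):=\begin{cases}
\bigl(\C/\Z[\zeta],\ i/\sqrt3\bigr)&\text{if $r=3$},\\
\bigl(\C/\Z[i],\ (1+i)/2\bigr)&\text{if $r=2,4$},
\end{cases}
\qquad
b:=\Bigl(\frac m{2r}+\frac12\Bigr)i\in E.
\]
The maps
\[
g(x,y):=\Bigl(x+\frac ir,\ \zeta y\Bigr),\qquad
c(x,y):=\Bigl(\bar x+\frac12,\ -\bar y\Bigr)
\]
generate an action of $D_r$ on $A:=E\times F$. Let $\Sigma\colon\Hilb^m(A)\to A$ be the summation map, and set $X:=\Sigma^{-1}(b,a)$.
\end{eg}

\begin{thm}\label{thm:main}
Let $r\in\{2,3,4\}$ and $n\ge2$.
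\begin{enumerate}
\item In Example \ref{eg}, the group $D_r$ acts freely on $X$, and $X/D_r$ has a metric with holonomy $Q_{4r}\cdot\Sp(n)$.
\item The group $Q_{4r}\cdot\Sp(n)$ is the holonomy group of a compact $4n$-manifold if and only if $n$ is odd and $r$ divides $n+1$.
\end{enumerate}
\end{thm}

For instance, $Q_{12}\cdot\Sp(n)$ first occurs in real dimension $20$. The holomorphic part of Example \ref{eg} is of the kind used in \cite{OS11} and \cite{BNS11}, and the use of an antiholomorphic involution goes back to \cite{Hit74}. The translations along $E$ make the whole dihedral action on $A$ free. An invariant cycle is then a sum of full orbits, and we choose $(b,a)$ so that no such cycle adds up to it.

Our second theorem shows that the known hyperk\"ahler manifolds give no further non-cyclic group. By \emph{known type} we mean one of the deformation types $\KK^{[n]}$, $\Kum_n$, $\mathrm{OG}6$ and $\mathrm{OG}10$.

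\begin{thm}\label{thm:class}
Let $M$ be a compact $4n$-manifold with holonomy $\widetilde\Gamma\cdot\Sp(n)$, where $n\ge2$ and $\Gamma$ is not cyclic. If the universal cover of $M$ is of known type, then $\Gamma$ is $D_2$, $D_3$ or $D_4$.
\end{thm}

Thus Problem \ref{prob} is solved unconditionally for $D_2$, $D_3$ and $D_4$. For the other non-cyclic groups, including the three polyhedral groups, we solve it only within the known types: any example would require a new deformation type of hyperk\"ahler manifolds.

Section \ref{sec:pre} collects the results that we quote. Section \ref{sec:free} gives two restrictions on free actions, one from the holomorphic Lefschetz formula and one from the K\"ahler cone. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:class}, and Section \ref{sec:Q} states what remains. Appendix \ref{sec:app} contains two fixed point lemmas used in Section \ref{sec:class}.

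\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item Manifolds are connected and have no boundary. A \emph{hyperk\"ahler manifold} $X$ is compact and simply connected, with holonomy $\Sp(n)$.
\item We write $\Lambda:=H^2(X,\Z)$, with the Beauville--Bogomolov form $(\ ,\ )$, and $x^2:=(x,x)$.
\item The parallel $2$-forms span a positive $3$-space $P\subset\Lambda\otimes\R$ whose orthogonal complement is negative definite. Each ray in $P$ is spanned by the K\"ahler class of a parallel complex structure.
\item $U$ is the hyperbolic plane, $N^*$ is the dual of a lattice $N$, and $\Phi_d$ is the $d$th cyclotomic polynomial.
\end{itemize}

\subsection{Holonomy groups}

The next lemma is standard (cf.\ \cite{McI91}).

\begin{lem}\label{lem:hol}
Let $M$ be a compact $4n$-manifold with restricted holonomy $\Sp(n)$. Then $M=X/\Gamma$, where $X$ is hyperk\"ahler and $\Gamma$ is a finite group of isometries acting freely. Moreover:
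\begin{enumerate}
\item $\Gamma$ embeds in $\SO(P)$, and the order of each element divides $n+1$.
\item The holonomy group of $M$ is $\widetilde\Gamma\cdot\Sp(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The metric is Ricci-flat and locally irreducible, so the universal cover $X$ is compact by the Cheeger--Gromoll theorem. An isometry of $X$ induces an automorphism of the quaternion algebra of parallel endomorphisms, and hence a rotation of $P$.

Let $1\ne\gamma\in\Gamma$. It is holomorphic for the complex structure given by a fixed ray in $P$. It multiplies the holomorphic symplectic form $\sigma$ by some $\zeta$, and its eigenvalues on $P$ are $1,\zeta,\zeta^{-1}$. The holomorphic Lefschetz formula for $\mathcal O_X$ gives $\sum_{j=0}^n\zeta^{-j}=0$. Hence $\zeta\ne1$ and $\zeta^{n+1}=1$, which proves (1).

The holonomy group of $M$ lies between $\Sp(n)$ and its normalizer $\Sp(1)\cdot\Sp(n)$. Its image in $\SO(3)$ is the monodromy group of the flat bundle $(X\times P)/\Gamma$. This proves (2).
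\end{proof}

Whenever we consider a single $\gamma\ne1$, we give $X$ the complex structure used in this proof. Then $\zeta$ has the same order as $\gamma$. Every class in $\Lambda^\gamma$ is orthogonal to $\sigma$, so $\Lambda^\gamma\subset\Pic X$. Since $\Lambda^\gamma\otimes\R$ contains a K\"ahler class, $X$ is projective.

\subsection{Mukai lattices}\label{sub:mukai}

Let $X$ be of type $\KK^{[n]}$ or $\Kum_n$, with $n\ge3$. There is a canonical even unimodular lattice $\tL$ with a primitive vector $v$ such that $\Lambda=v^\perp$. Here $v^2=2(n-1)$ for $\KK^{[n]}$ and $v^2=2(n+1)$ for $\Kum_n$ (\cite[Section 9]{Mar11}, \cite{Wie18}). The Hodge structure extends to $\tL$, with $v$ of type $(1,1)$. We use four facts.

\begin{itemize}
\item[(F1)] A monodromy operator $\gamma$ acts on $\Lambda^*/\Lambda$ by a sign $\varepsilon(\gamma)$. For $\Kum_n$, we have $\varepsilon(\gamma)=\det(\gamma|_\Lambda)$ (\cite[Section 9]{Mar11}, \cite{Mon16}, \cite{Mar23}).

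\item[(F2)] We have $h^{1,q}=h^{1,1}+1$ for odd $q$ with $3\le q\le2n-3$. For even $q$ with $2\le q\le2n-2$, the number $h^{1,q}$ is $0$ for $\KK^{[n]}$ and $4$ for $\Kum_n$ (\cite{GS93}).

\item[(F3)] For $\KK^{[n]}$ with $n\ge4$, there is an isomorphism of monodromy representations
\[
H^4(X,\Q)/\operatorname{Sym}^2H^2(X,\Q)\simeq\bigl(H^2(X,\Q)\otimes\varepsilon\bigr)\oplus\Q,
\]
under which the $(1,3)$-part corresponds to $H^{0,2}\otimes\varepsilon$ (\cite[Theorem 9.3]{Mar11}).

\item[(F4)] Let $X$ be projective of type $\Kum_n$, and let $D\in\Pic X$ satisfy $D^2<0$. Suppose that the saturation of $\Z v+\Z D$ in $\tL$ contains a vector $w$ with
\[
0\le w^2<(v,w)\le\tfrac12(v^2+w^2).
\]
Then no K\"ahler class is orthogonal to $D$ (\cite{Yos16}, \cite[Section 2]{KLM19}).
\end{itemize}

Automorphisms are monodromy operators. By (F1), a group $\Gamma$ as in Lemma \ref{lem:hol} therefore acts on $\tL$, with $\gamma v=\varepsilon(\gamma)v$.

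Let $G\subset\Gamma$ be a subgroup, and put
\[
N_G:=\{x\in\tL\mid\gamma x=\varepsilon(\gamma)x\text{ for all }\gamma\in G\}.
\]
This lattice contains $v$. Since $\tL$ is unimodular, $N_G^*$ is the image of $\tL$ under the projector $|G|^{-1}\sum_{\gamma\in G}\varepsilon(\gamma)\gamma$. Hence
\begin{equation}\label{eq:exp}
|G|\,N_G^*\subset N_G.
\end{equation}

\section{Free isometric actions}\label{sec:free}

In this section, $X$ is of type $\KK^{[n]}$ or $\Kum_n$ with $n\ge3$, and $\Gamma$ acts freely on $X$ by isometries. We write $t(\gamma)$ and $\det\gamma$ for the trace and the determinant of $\gamma$ on $\Lambda$. Characteristic polynomials also refer to $\Lambda$.

\begin{lem}\label{lem:lef}
Let $\gamma\in\Gamma$ have order $d>1$, with $\gamma^*\sigma=\zeta\sigma$. Let $S$ be its trace on $H^{1,2}$, and let $\eta$ be its eigenvalue on the line $H^{1,3}/\bar\sigma H^{1,1}$. Then
\[
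t(\gamma)-\zeta-\zeta^{-1}=(1+\zeta)S-(1+\zeta+\zeta^2)\eta.
\]
\end{lem}

\begin{proof}
Multiplication by $\bar\sigma^{\,n-q}$ is an isomorphism $H^{1,q}\to H^{1,2n-q}$ for $q\le n$. By (F2), the resulting Lefschetz decomposition of $H^*(X,\Omega^1_X)$ has primitive parts only in degrees $1$, $2$ and $3$. They generate strings of lengths $n$, $n-1$ and $n-2$. The traces of $\gamma$ on the primitive parts are $T:=t(\gamma)-\zeta-\zeta^{-1}$, $S$ and $\eta$.

Put $[j]:=1+\zeta^{-1}+\dots+\zeta^{-(j-1)}$. The holomorphic Lefschetz formula for $\Omega_X^1$ gives
\[
-[n]T+[n-1]S-[n-2]\eta=0.
\]
Since $[n+1]=0$ and $\zeta^{n+1}=1$, we have $[n]=-\zeta$, $[n-1]=-\zeta(1+\zeta)$ and $[n-2]=-\zeta(1+\zeta+\zeta^2)$. Substituting these gives the formula.
\end{proof}

\begin{prop}\label{prop:trace}
Let $\gamma\in\Gamma$ have order $d>1$.
\begin{enumerate}
\item If $d=2$, then $(t(\gamma),\det\gamma)$ is $(-1,1)$ or $(-3,-1)$.
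\item If $X$ is of type $\Kum_n$ and $d\in\{3,5,8\}$, then the characteristic polynomial of $\gamma$ is not $\Phi_d$ times a power of $\Phi_1$.
\item If $X$ is of type $\KK^{[n]}$ and $n\ge4$, then
\[
t(\gamma)=\begin{cases}
-1&\text{if $\varepsilon(\gamma)=1$},\\
1+2(\zeta+\zeta^{-1})&\text{if $\varepsilon(\gamma)=-1$}.
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $d=2$, Lemma \ref{lem:lef} reads $t(\gamma)+2=-\eta=\pm1$. The $(-1)$-eigenspace has dimension $(b_2(X)-t(\gamma))/2$, and $b_2(X)$ is $7$ or $23$. This proves (1).

In the situation of (2), the number $S$ is a sum of four $d$th roots of unity, and $\eta^d=1$. Taking Galois conjugates in Lemma \ref{lem:lef}, we obtain
\[
|t(\gamma)-2\cos\theta|\le8|\cos(\theta/2)|+|1+2\cos\theta|
\]
for every primitive $d$th root of unity $e^{i\theta}$. The three characteristic polynomials in question violate this inequality:
\[
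\begin{array}{c|c|c|c|c}
d&t(\gamma)&\theta&\text{left side}&\text{right side}\\\hline
3&4&2\pi/3&5&4\\
5&2&4\pi/5&>3.6&<3.1\\
8&3&3\pi/4&>4.4&<3.5
\end{array}
\]

For (3), substitute $S=0$ and $\eta=\varepsilon(\gamma)\zeta^{-1}$, which hold by (F2) and (F3).
\end{proof}

\begin{prop}\label{prop:wall}
Let $X$ be of type $\Kum_n$, and let $G\subset\Gamma$ be a subgroup. Suppose that the character $\varepsilon|_G$ occurs exactly once in $\Lambda\otimes\R$ and does not occur in $P$. Then $2(n+1)\le|G|$.
\end{prop}

\begin{proof}
The lattice $N:=N_G$ has rank two. A generator $D$ of $N\cap\Lambda$ is orthogonal to $P$, so $D^2<0$. For each parallel complex structure, $D$ has type $(1,1)$ and is orthogonal to a K\"ahler class. Since $G\ne1$, one of these complex structures is projective, and we may use (F4).

Choose a basis $v,w$ of $N$ such that $j:=(v,w)$ satisfies $0\le j\le v^2/2$. As $N$ is indefinite, $\Delta:=j^2-v^2w^2$ is positive. If $w^2\ge0$, then
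\[
0\le w^2<j^2/v^2<j\le\tfrac12(v^2+w^2),
\]
which contradicts (F4). Thus $w^2<0$, and $v^2|w^2|\le\Delta$.

By \eqref{eq:exp}, the inverse Gram matrix of $N$ becomes integral after multiplication by $|G|$. One of its entries is $-w^2/\Delta$, so $\Delta\le|G|\,|w^2|$. We conclude that $v^2\le|G|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We keep the notation of Example \ref{eg}. One checks that $g^r=c^2=1$ and $cgc=g^{-1}$. The action of $D_r$ on $A$ is free. Indeed, a non-trivial power of $g$ translates $E$ by a non-zero point, and $g^jc$ changes $\operatorname{Re}x\in\R/\Z$ by $1/2$. On $\Hilb^m(A)$, the map $g$ acts holomorphically and $c$ acts antiholomorphically.

\begin{lem}\label{lem:free}
The group $D_r$ preserves $X$ and acts freely on it.
\end{lem}

\begin{proof}
Let $Z\in\Hilb^m(A)$, and write $\Sigma(Z)=(p,q)$. Since $m$ is divisible by $2$ and by $r$, we have
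\[
\Sigma(gZ)=(p,\zeta q),\qquad\Sigma(cZ)=(\bar p,-\bar q).
\]
We have $\zeta a=a=-\bar a$ in $F$, and $\bar b=b$ in $E$. Hence $X$ is preserved.

It remains to show that no element $\gamma$ of prime order fixes a point $Z\in X$. If it does, then the cycle of $Z$ is a sum of full $\langle\gamma\rangle$-orbits, because $\gamma$ has no fixed point on $A$. Up to conjugacy, there are three cases.

First, let $\gamma$ be a power of $g$. The $F$-coordinates of each orbit add up to zero. Thus $q=0$, whereas $a\ne0$.

Next, let $\gamma=gc$. The $E$-coordinates of the orbit of $(x,y)$ add up to $2\operatorname{Re}x+1/2+i/r$. There are $m/2$ orbits, so $\operatorname{Im}p=m/(2r)$ in $\R/\Z$. This differs from $\operatorname{Im}b$ by $1/2$.

Finally, let $r$ be even and $\gamma=c$. The $F$-coordinates of an orbit add up to $y-\bar y$. Thus $\operatorname{Re}q=0$ in $\R/\Z$, whereas $\operatorname{Re}a=1/2$.
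\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A translation of $A$ identifies $X$ with the generalized Kummer variety $K_n(A):=\Sigma^{-1}(0)$. By \cite{Bea83}, it is simply connected and its Ricci-flat K\"ahler metrics have holonomy $\Sp(n)$.

Take a K\"ahler class $\kappa_0$ on $X$, and put
\[
\kappa:=\sum_{j=0}^{r-1}\bigl((g^j)^*\kappa_0-(g^jc)^*\kappa_0\bigr).
\]
This is a K\"ahler class with $g^*\kappa=\kappa$ and $c^*\kappa=-\kappa$. By Yau's theorem, there is a unique Ricci-flat K\"ahler metric $h$ with class $\kappa$. Both $g^*h$ and $c^*h$ are Ricci-flat K\"ahler metrics for the same complex structure, and their classes are $g^*\kappa$ and $-c^*\kappa$. Hence $h$ is $D_r$-invariant.

By Lemma \ref{lem:free}, the metric descends to the compact manifold $X/D_r$. By Lemma \ref{lem:hol}, its holonomy is $Q_{4r}\cdot\Sp(n)$. This proves (1) and the sufficiency in (2). The necessity follows from Lemma \ref{lem:hol}, since $D_r$ has elements of orders $2$ and $r$.
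\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Write $M=X/\Gamma$ as in Lemma \ref{lem:hol}. A non-cyclic finite subgroup of $\SO(3)$ has even order, so $n$ is odd and $n\ge3$. If $\Gamma$ is not $D_2$, $D_3$ or $D_4$, then it contains one of the following groups:
\begin{equation}\label{eq:list}
\mathfrak A_4,\quad D_6,\quad D_8,\quad D_9,\quad D_p\ \ (p\ge5\text{ prime}).
\end{equation}
Here $\mathfrak A_4$ is the tetrahedral group. In $D_r$, we let $g$ generate the cyclic subgroup of order $r$, and we call the elements outside $\langle g\rangle$ \emph{reflections}. The characteristic polynomial of $g$ is divisible by $\Phi_1\Phi_r$, because of its action on $P$.

\begin{prop}\label{prop:kum}
If $X$ is of type $\Kum_n$, then $\Gamma$ contains no group in \eqref{eq:list}.
\end{prop}

\begin{proof}
Recall that $\Lambda$ has rank $7$ and that $\varepsilon=\det$.

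\emph{Step 1: $\varepsilon$ is non-trivial on every subgroup $G\simeq D_2$.}
Otherwise the three involutions of $G$ have trace $-1$ by Proposition \ref{prop:trace}(1), and $\Lambda^G$ has rank $(7-3)/4=1$. Since $P^G=0$, Proposition \ref{prop:wall} gives $2(n+1)\le4$, which is false.

The commutator subgroup of $\mathfrak A_4$ is $D_2$, so Step 1 excludes $\mathfrak A_4$.

\emph{Step 2: $D_r$ with $r=9$ or $r\ge5$ prime.}
Since $\deg\Phi_r\le6$, we have $r\in\{5,7,9\}$. For $r=5$, the characteristic polynomial of $g$ is $\Phi_5\Phi_1^3$, contrary to Proposition \ref{prop:trace}(2).

Let $r$ be $7$ or $9$. The characteristic polynomial is $\Phi_r\Phi_1$, and $\Lambda^g\otimes\R$ is the axis of $g$ in $P$. Thus $N:=\tL^g$ is an even positive definite lattice of rank two containing $v$. Its orthogonal complement $C$ is an invertible $\Z[\zeta]$-module. The cyclic module $C^*/C\simeq N^*/N$ is killed by $1-\zeta$, so $\det N$ divides $\Phi_r(1)$.

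For $r=9$, this forces $\det N=3$. Then $n+1=v^2/2=x^2+xy+y^2$ for some coprime integers $x,y$. Such a number is not divisible by $9$, contrary to Lemma \ref{lem:hol}.

For $r=7$, let $\rho$ be a reflection. It exchanges the eigenspaces of $g$ on $C\otimes\C$ in pairs, and it acts by $-1$ on $\Lambda^g$. Hence $t(\rho)=-1$, so $\varepsilon(\rho)=1$ and $\rho v=v$. For $x\in N$, we get
\[
\frac{(x,v)}{n+1}\,v=x+\rho x\in\Z v.
\]
Therefore $v/(n+1)$ is an element of order $n+1$ in $N^*/N$. This is impossible, since $n+1$ is even and $\det N$ divides $7$.

\emph{Step 3: $D_r$ with $r\in\{6,8\}$.}
Let $z:=g^{r/2}$. Suppose first that $\varepsilon(z)=1$, which is automatic for $r=8$. Then $\Lambda^z$ has rank $3$. By Step 1, every reflection $\rho$ satisfies $\varepsilon(\rho)=-1$, and hence $t(\rho)=-3$. The trace of $\rho$ on $\Lambda^z$ is $(t(\rho)+t(\rho z))/2=-3$. Thus every reflection acts on $\Lambda^z$ by $-1$, and $g$ acts trivially on it.

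For $r=8$, the characteristic polynomial of $g$ is now $\Phi_8\Phi_1^3$, contrary to Proposition \ref{prop:trace}(2). For $r=6$, it is $\Phi_6\Phi_2^2\Phi_1^3$ or $\Phi_6^2\Phi_1^3$. The first is excluded by Proposition \ref{prop:trace}(2) applied to $g^2$, and the second by Lemma \ref{lem:six}.

Suppose next that $r=6$ and $\varepsilon(z)=-1$, so that $\varepsilon(g)=-1$. Then $\Lambda^z$ has rank $2$. On this lattice, $g$ has order dividing $3$ and has the eigenvalue $1$, so it acts trivially. By Proposition \ref{prop:trace}(2) applied to $g^2$, the characteristic polynomial of $g$ must be $\Phi_6^2\Phi_2\Phi_1^2$. Since $-1$ is not an eigenvalue of $g$ on $P$, Proposition \ref{prop:wall} applies to $\langle g\rangle$. It gives $2(n+1)\le6$, which is false.
\end{proof}

\begin{prop}\label{prop:k3}
If $X$ is of type $\KK^{[n]}$, then $\Gamma$ contains no group in \eqref{eq:list}.
\end{prop}

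\begin{proof}
Each group in \eqref{eq:list} has an element whose order does not divide $4$, so we may assume $n\ge5$. Let $G\subset\Gamma$ be a subgroup on which $\varepsilon$ is trivial. By Proposition \ref{prop:trace}(3), each non-trivial element of $G$ has trace zero on $\tL$. Hence $\tL\otimes\Q$ is a multiple of the regular representation of $G$, and $|G|$ divides $24$. This excludes elements of prime order $p\ge5$. Lemma \ref{lem:three} excludes elements of order $3$. Only $D_8$ remains.

By Proposition \ref{prop:trace}(1) and (3), the characters $\varepsilon$ and $\det$ agree on involutions. Hence they agree on $D_8$. Since $t(g)$ is an integer, Proposition \ref{prop:trace}(3) also gives $\varepsilon(g)=1$. Thus $\tL\otimes\Q$ consists of three copies of the regular representation of $\langle g\rangle$. As $gv=v$, it follows that $\det g=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
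Propositions \ref{prop:kum} and \ref{prop:k3} settle the two infinite series. For $\mathrm{OG}6$ we have $n=3$, so every element of $\Gamma$ has order dividing $4$. This excludes all groups in \eqref{eq:list}.

For $\mathrm{OG}10$, the non-zero numbers $h^{1,q}$ are $22,22,23,22,22$, for $q=1,3,5,7,9$ (\cite{dCRS21}). Thus $\chi(\Omega_X^1)=-111$ is odd, and $X$ has no free holomorphic involution (see also \cite{BGGG}). Since $\Gamma$ has even order, this type does not occur.
\end{proof}

\section{Questions}\label{sec:Q}

The proof of Theorem \ref{thm:class} depends on the lattices and the Hodge numbers of the known types. We have no argument that applies to an arbitrary hyperk\"ahler manifold.

\begin{quest}
Can $\mathfrak A_4$ act freely by isometries on a hyperk\"ahler manifold?
\end{quest}

A negative answer would settle Problem \ref{prob} for all three polyhedral groups. By Lemma \ref{lem:hol}, the first case to consider is $n=5$.

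\begin{quest}
Is $Q_{4r}\cdot\Sp(n)$ the holonomy group of a compact $4n$-manifold for some $r\ge5$?
\end{quest}

\appendix

\section{Two fixed point lemmas}\label{sec:app}

Both lemmas use the following reduction. Let $\gamma$ be an automorphism of order $d\in\{3,6\}$ of a hyperk\"ahler manifold $X$, such that $\langle\gamma\rangle$ acts freely. Suppose that its only eigenvalues on $\Lambda$ are $1$ and $\zeta^{\pm1}$, where $\gamma^*\sigma=\zeta\sigma$.

By the local Torelli theorem, the periods of the small deformations of $(X,\gamma)$ fill an open subset of the projectivized $\zeta$-eigenspace. Freeness is an open condition. After a very general small deformation, we may therefore assume that
\begin{equation}\label{eq:pic}
\text{$X$ is projective and $\Pic X=\Lambda^\gamma$.}
\end{equation}

Let $X'$ be a projective hyperk\"ahler manifold birational to $X$. The induced birational map $\gamma$ of $X'$ fixes every divisor class. It fixes an ample class in particular, so it is an automorphism. For a finite abelian group, the existence of a fixed point is an equivariant birational invariant of smooth projective varieties (Koll\'ar and Szab\'o, \cite[Proposition A.2]{RY00}). Hence $\langle\gamma\rangle$ also acts freely on $X'$.

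For the explicit part of the next proof, compare \cite[Section 6]{OS11}.

\begin{lem}\label{lem:six}
Let $X$ be of type $\Kum_n$ with $n\ge3$. An automorphism $\gamma$ of order $6$ with characteristic polynomial $\Phi_6^2\Phi_1^3$ does not generate a free action.
\end{lem}

\begin{proof}
Suppose that it does. Then $6$ divides $m:=n+1$, and we may assume \eqref{eq:pic}. By (F1), we have $\gamma v=v$. The operator $\gamma^2-\gamma+1$ is an integral orthogonal projector onto $\tL^\gamma$. Hence $\tL^\gamma$ is even unimodular of signature $(2,2)$, that is, isomorphic to $U^{\oplus2}$.

The primitive vector $v$ lies in a hyperbolic plane of $\tL^\gamma$, and this plane is of type $(1,1)$. Its orthogonal complement in $\tL$ is the second cohomology of an abelian surface \cite{Shi78}. By the global Torelli theorem, $X$ is birational to $K_n(A)$, where $A$ is this surface or its dual (cf.\ \cite[Section 2]{MW15}). So we may assume that $X=K_n(A)$.

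As $\gamma$ acts trivially on $\Pic X$, it preserves the exceptional divisor. By \cite[Theorem 3.1]{BNS11}, it is induced by an automorphism $\phi$ of $A$ of order $6$ whose translation part is $m$-torsion. The same projector shows that $H^2(A,\Z)^\phi\simeq U$, and this lattice consists of algebraic classes. Hence $A=E\times F$ for elliptic curves $E$ and $F$, and
\[
\phi(x,y)=(\alpha x+b_1,\ \beta y+b_2),\qquad mb_1=0,\quad mb_2=0.
\]
Both $\alpha\beta$ and $\alpha\bar\beta$ are primitive sixth roots of unity. After exchanging $E$ and $F$ if necessary, we have $\alpha=\pm1$.

Suppose that $\alpha=1$. Then $1-\beta$ is a unit, so $y_0:=(1-\beta)^{-1}b_2$ is $m$-torsion. The orbit of a general point $(x,y)$ has sum $(6x+15b_1,\,6y_0)$. We can therefore choose $m/6$ disjoint orbits whose total sum is zero. Their union is a fixed point of $\gamma$ on $K_n(A)$.

Suppose that $\alpha=-1$. Then $\beta$ has order $3$, and $\phi^3(x,y)=(b_1-x,y)$. Choose $x_0\in E$ with $2x_0=b_1$, and let $u:=(m/2)b_1$, which is $2$-torsion. Take $m/2-1$ free orbits of $\phi^3$ together with two fixed points $(x_0,y')$ and $(x_0+u,y'')$. The $E$-coordinates add up to $(m/2)b_1+u=0$. We may choose the $F$-coordinates so that the $m$ points are distinct and have sum zero. This gives a fixed point of $\gamma^3$.

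Both cases contradict freeness.
\end{proof}

The next proof finds a fixed point on a Lagrangian projective space. The description of such spaces by pairs of spherical classes comes from \cite{BM14b} and \cite{Bak17}.

\begin{lem}\label{lem:three}
Let $X$ be of type $\KK^{[n]}$ with $n\ge3$. Every automorphism $\gamma$ of order $3$ has a fixed point.
\end{lem}

\begin{proof}
Suppose that $\gamma$ has none. It preserves the Ricci-flat metric in an invariant K\"ahler class, so Lemmas \ref{lem:hol} and \ref{lem:lef} apply. They give $n\equiv2\pmod3$ and $t(\gamma)=-1$. We may assume \eqref{eq:pic}. The lattice $\Lambda^\gamma$ has signature $(1,6)$. The lattice $N:=\tL^\gamma$ has rank $8$, and $3N^*\subset N$ by \eqref{eq:exp}.

\emph{Step 1: $\Lambda^\gamma\otimes\Z_3$ represents $-2(n+3)$.}
The space $N^\perp\otimes\Q$ is an orthogonal sum of eight $\gamma$-invariant planes, each of determinant $3$ modulo squares. Hence $|\det N|=|\det N^\perp|$ is an even power of $3$, and the form on $N/3N$ has even rank. Since $v^2$ is prime to $3$, the form on $\Lambda^\gamma/3\Lambda^\gamma$ has odd rank. So there is $x\in\Lambda^\gamma$ with $x^2\not\equiv0\pmod3$.

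Every line bundle $L$ on $X$ is invariant, and so descends to $X/\langle\gamma\rangle$. Therefore $3$ divides
\[
\chi(L)=\binom{L^2/2+n+1}{n}
\]
(see \cite{EGL01} for this formula). If $x^2\equiv1\pmod3$, then Hensel's lemma gives multiples $L$ of $x$ with $L^2$ arbitrarily close to $-2$ in $\Z_3$. For these we would have $\chi(L)\equiv1\pmod3$. Thus $x^2\equiv2\equiv-2(n+3)\pmod3$, and Hensel's lemma proves the claim.

\emph{Step 2: there is a primitive sublattice $H=\Z s\oplus\Z s'\subset N$ with $s^2=s'^2=-2$ and $s+s'=v$.}
Such a lattice has $(s,s')=n+1$. Writing $s=(v+x)/2$ and $s'=(v-x)/2$, the equations become
\[
x\in\Lambda^\gamma\otimes\Q,\qquad x^2=-2(n+3).
\]
Over $\Z_3$, Step 1 gives a solution. It spans a primitive sublattice because $\det H=-(n-1)(n+3)$ is a unit.

For a prime $\ell\ne3$, the lattice $N\otimes\Z_\ell$ is even unimodular of rank $8$. It contains $U^{\oplus2}$, and its orthogonal group is transitive on primitive vectors of a given square. Every even lattice of rank two embeds primitively in $U^{\oplus2}$. So there is a primitive solution over $\Z_\ell$ as well.

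The quadric $x^2=-2(n+3)$ is defined by an indefinite form in seven variables, so it satisfies strong approximation \cite[Chapter 9]{Cas78}. Primitivity is an open condition at the finitely many primes dividing $\det H$. Hence a solution exists over $\Z$.

\emph{Step 3: a birational model of $X$ has a contraction with exceptional locus $\PP^n$.}
The $(1,1)$-part $N$ of $\tL$ is indefinite of rank $8$, so it contains a non-zero isotropic vector. Hence $\tL$ is Hodge isometric to the Mukai lattice of a twisted K3 surface \cite[Sections 2 and 4]{Huy17}. Let $\tau_0$ be a generic stability condition on a potential wall associated with $H$, in the sense of \cite[Section 5]{BM14b}.

By \cite[Proposition 6.3]{BM14b}, there are exactly two $\tau_0$-stable spherical objects $S_1,S_2$ of the relevant phase. Their classes $s_1,s_2\in H$ span the effective cone of $H$. Each of $\{s,s'\}$ and $\{s_1,s_2\}$ is a system of simple roots for the $(-2)$-vectors of $H$. Up to sign, they are therefore related by a product of reflections in $(-2)$-vectors, which is a Hodge isometry of $\tL$. In particular, $s_1,s_2$ is a basis of $H$ and $(s_1,s_2)=n+1$.

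Let $\tau$ be a generic stability condition near $\tau_0$, and let $X'$ be the moduli space of $\tau$-stable objects of class $s_1+s_2$. It is birational to $X$ by \cite[Corollary 9.9]{Mar11}. A strictly $\tau_0$-semistable object of this class has the Jordan--H\"older factors $S_1$ and $S_2$. After ordering the two objects suitably, the locus of such objects in $X'$ is
\[
\PP\operatorname{Ext}^1(S_1,S_2)\simeq\PP^n.
\]
By \cite[Theorem 1.4]{BM14a}, it is the exceptional locus of the contraction defined by $\tau_0$.

Since $\gamma$ acts trivially on $\Pic X'$, it preserves this contraction and hence this $\PP^n$. Every automorphism of $\PP^n$ has a fixed point. This contradicts the freeness of the action on $X'$.
\end{proof}

\end{document}
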